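\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumption}{Assumption $(\mathrm{H}_\alpha)$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ha}{(\mathrm{H}_\alpha)}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[A Short Proof of the Curved Ingham Inequality]
{A Short Proof of the Curved Ingham Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haak, Jaming, Wang and Wang proved an Ingham inequality for the sums
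\[
\sum_{n\in\Z}c_ne^{2\ui\pi(np(t)+|n|^st)}
\]
when $p$ behaves like a power $t^\alpha$. We give a short and self-contained
proof of their theorem in its whole range of parameters. The upper and lower
estimates are proved separately, and for each of them the relevant part of the
Gram matrix is dominated by a summable function of the single integer
$\bigl||n|-|m|\bigr|$.

The argument also gives more. The upper estimate holds for all $s>1$ rather
than $s>3/2$, and the lower constant may be any number less than $1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
This paper concerns the size of a dispersive trigonometric sum
\[
F(t,x)=\sum_{n\in\Z}c_ne^{2\ui\pi(|n|^st+nx)},\qquad s>1,
\]
along a trajectory $x=p(t)$. One would like the $L^2(0,T)$-norm of
$t\mapsto F(t,p(t))$ to be comparable to the $\ell^2$-norm of $(c_n)$. An
upper estimate says that $F$ has a trace on the trajectory, and a lower
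estimate says that $F$ can be stably recovered from this trace.

When $p(t)=vt$, the trace is a non-harmonic Fourier series with frequencies
$|n|^s+vn$, and the basic tool is the following classical result.

\begin{theorem}[Ingham \cite{Ingham}]
Suppose that the real numbers $\lambda_n$, $n\in\Z$, are at mutual distance
at least $\gamma>0$, and that $T>1/\gamma$. There are then constants
$C,\tilde C>0$ for which
\[
\tilde C\sum_{n\in\Z}|c_n|^2\le
\frac1T\int_0^T\Bigl|\sum_{n\in\Z}c_ne^{2\ui\pi\lambda_nt}\Bigr|^2\dd t
\le C\sum_{n\in\Z}|c_n|^2,\qquad (c_n)\in\ell^2(\Z).
\]
\end{theorem}

Line segments were studied in this way by Jaming and Komornik \cite{JK} and
by Y.~Wang and M.~Wang \cite{WW}. On curves, upper estimates for $s=2$ were
obtained by Demeter and Langowski \cite{DL} and by Demeter \cite{Demeter}.
The two-sided inequality considered here is due to Haak, Jaming, M.~Wang and
Y.~Wang \cite{HJWW}. Our purpose is to give it a simpler proof.

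\subsection{Main results}
We work with the class of trajectories introduced in \cite{HJWW}, which is
modelled on $p(t)=t^\alpha$, $\alpha>1$.

\begin{assumption}
The real function $p$ belongs to $\cc^1([0,\infty))\cap\cc^2((0,\infty))$,
and there are positive constants $a_1,a_2,a_3$ such that
\[
a_1t^{\alpha-1}\le|p'(t)|\le a_2t^{\alpha-1}
\quad\text{and}\quad
|p''(t)|\ge a_3t^{\alpha-2}\qquad\text{for all }t>0.
\]
\end{assumption}

\begin{theorem}[Curved Ingham Inequality]\label{thm:main}
Let $\alpha>1$ and $s>1$, and let $p$ satisfy $\Ha$.
\begin{enumerate}
\item For each $T>0$ there is a constant $C(T)$, which also depends on $p$
and $s$, such that all $(c_n)\in\ell^2(\Z)$ satisfy
\begin{equation}\label{eq:upper}
\int_0^T\Bigl|\sum_{n\in\Z}c_ne^{2\ui\pi(np(t)+|n|^st)}\Bigr|^2\dd t
\le C(T)\sum_{n\in\Z}|c_n|^2 .
\end{equation}
\item Suppose that $s>\max\bigl(\frac32,2-\frac1\alpha\bigr)$, and let
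$0<\kappa<1$. There is a time $T(p,s,\kappa)$ such that, whenever
$T>T(p,s,\kappa)$, all $(c_n)\in\ell^2(\Z)$ satisfy
\begin{equation}\label{eq:lower}
\kappa\sum_{n\in\Z}|c_n|^2\le
\frac1T\int_0^T\Bigl|\sum_{n\in\Z}c_ne^{2\ui\pi(np(t)+|n|^st)}\Bigr|^2\dd t .
\end{equation}
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.3]{HJWW}, where \eqref{eq:upper} is proved for
$s>3/2$, and \eqref{eq:lower} is stated in the same range as above for some
$\kappa>0$. The condition $s>1$ in (i) cannot be relaxed to $s\ge1$, see
Remark~\ref{rem:s=1}.

Like the authors of \cite{HJWW}, we expand the square and use Van der Corput's
lemma and Schur's test. They obtain both inequalities from one analysis of the
full Gram matrix on $[0,T]$. This requires an oscillatory estimate with a
free exponent, which has to take into account the behaviour of $p''$ near
$t=0$ \cite[Lemma~2.1 and Proposition~2.3]{HJWW}. It also requires a study,
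range by range, of a family of series in two indices
\cite[Lemma~2.7]{HJWW}. Three observations make these steps unnecessary.

\begin{itemize}
\item The upper estimate does not need curvature. By the triangle inequality,
large positive and large negative frequencies can be treated separately, and
within either group no phase has a stationary point.
\item For the lower estimate we may integrate over $[\delta T,T]$ only. There,
one upper bound for $|p'|$ and one lower bound for $|p''|$ suffice.
\item A stationary point can occur only if $|n-m|$ is large in terms of
$d=\bigl||n|-|m|\bigr|$. The second derivative test then turns this into decay
in $d$. As a result, all normalized off-diagonal entries obey the single bound
$K\min(T^{-\alpha/2},d^{-\rho})$ with $\rho>1$, and dominated convergence ends
the proof.
\end{itemize}

The first two observations have precedents. Demeter
\cite[Section~3]{Demeter} sets aside the frequencies of one sign because they
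produce no critical point, and in \cite[Section~4]{Demeter} he bounds a dyadic
block of frequencies on Lipschitz graphs when $s=2$. Passing to a subarc is
used in \cite[Section~3.1]{HJWW} for high frequencies, though not for the main
theorem.

Our estimates also lower the threshold in the high-frequency inequality of
\cite[Corollary~1.5]{HJWW} from $s>2$ to $s>3/2$.

\begin{corollary}[High frequencies]\label{cor:high}
Let $\alpha>1$, $s>3/2$ and $T>0$, and let $p$ satisfy $\Ha$. If $N$ is large
enough in terms of $p,s,T$, then all $(c_n)_{|n|\ge N}\in\ell^2$ satisfy
\[
\frac T4\sum_{|n|\ge N}|c_n|^2\le
\int_0^T\Bigl|\sum_{|n|\ge N}c_ne^{2\ui\pi(np(t)+|n|^st)}\Bigr|^2\dd t
\le C(T)\sum_{|n|\ge N}|c_n|^2 .
\]
\end{corollary}

Theorem~\ref{thm:main} occupies Section~\ref{sec:main}. Two standard lemmas
are recalled, with their proofs, in Section~\ref{sec:tools}. The Gram matrix
is estimated in Section~\ref{sec:entries}, and the theorem is deduced in
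Section~\ref{sec:proof}. Section~\ref{sec:high} contains the proof of
Corollary~\ref{cor:high}. None of the results quoted above is used.

\section{Curved Ingham Inequality}\label{sec:main}

Throughout, $s>1$ and $p$ satisfies $\Ha$. Since $p''$ is continuous and has
no zero on $(0,\infty)$, the function $p'$ is monotone on $[0,\infty)$. Put
$e_n(t)=e^{2\ui\pi(np(t)+|n|^st)}$. On a compact interval
$I\subset[0,\infty)$, the Gram matrix of these functions has entries
\[
J_{n,m}=\int_Ie_n\overline{e_m}\dd t=\int_Ie^{2\ui\pi\phi_{n,m}(t)}\dd t,
\qquad
\phi_{n,m}(t)=(n-m)p(t)+(|n|^s-|m|^s)t .
\]
To a pair of distinct integers $n,m$ we attach the numbers
\[
d=\bigl||n|-|m|\bigr|,\qquad k=|n-m|,\qquad M=\max(|n|,|m|).
\]
They satisfy $0\le d\le M$ and $1\le k\le2M$. Our aim is to bound $J_{n,m}$
in terms of $d$ alone.

\subsection{Two classical lemmas}\label{sec:tools}
The first one is a form of Schur's test.

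\begin{lemma}\label{lem:schur}
Let $E\subset\Z$, and let $(w_d)_{d\ge0}$ be a summable non-negative sequence
such that $|J_{n,m}|\le w_d$ for all distinct $n,m\in E$. Then, for finitely
supported $(c_n)$,
\[
\biggl|\int_I\Bigl|\sum_{n\in E}c_ne_n\Bigr|^2\dd t
-|I|\sum_{n\in E}|c_n|^2\biggr|
\le4\Bigl(\sum_{d\ge0}w_d\Bigr)\sum_{n\in E}|c_n|^2 .
\]
\end{lemma}

\begin{proof}
The left-hand side equals $\bigl|\sum_{n\ne m}c_n\overline{c_m}J_{n,m}\bigr|$,
with $n,m\in E$. As $2|c_nc_m|\le|c_n|^2+|c_m|^2$ and $|J_{n,m}|=|J_{m,n}|$,
it is at most $\sum_n|c_n|^2\sum_{m\ne n}|J_{n,m}|$. For fixed $n$, each value
of $d$ comes from at most four integers $m$.
\end{proof}

The second one can be found, for instance, in \cite[Chapter~VIII]{Stein}.

\begin{lemma}[Van der Corput]\label{lem:vdc}
Let $\phi\in\cc^1(I)$ be real-valued and let $\lambda>0$.
\begin{enumerate}
\item If $\phi'$ is monotone and $|\phi'|\ge\lambda$ on $I$, then
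$\bigl|\int_Ie^{2\ui\pi\phi}\dd t\bigr|\le\lambda^{-1}$.
\item If $\phi\in\cc^2(I)$ and $|\phi''|\ge\lambda$ on $I$, then
$\bigl|\int_Ie^{2\ui\pi\phi}\dd t\bigr|\le4\lambda^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), both the supremum norm and the total variation of $1/\phi'$ are at
most $1/\lambda$. Integrating
$\int_I(2\ui\pi\phi')^{-1}\dd(e^{2\ui\pi\phi})$ by parts gives the bound
$3/(2\pi\lambda)$. In (ii), $\phi'$ is monotone and
$\{|\phi'|<\lambda^{1/2}\}$ is an interval of length at most
$2\lambda^{-1/2}$. Its complement in $I$ consists of at most two intervals,
and by (i) each of them contributes at most $\lambda^{-1/2}$.
\end{proof}

\subsection{An off-diagonal estimate}\label{sec:entries}

\begin{proposition}\label{prop:entries}
Let $n\ne m$, and let $A>0$ be such that $|p'|\le A$ on $I$.
\begin{enumerate}
\item If $dM^{s-1}\ge2Ak$, then $|J_{n,m}|\le2(dM^{s-1})^{-1}\le2d^{-s}$.
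\item If $0\notin I$ and $|p''|\ge B>0$ on $I$, then
$|J_{n,m}|\le4(Bk)^{-1/2}$.
\item Under the hypotheses of \textup{(ii)}, if $s\ge\frac32$,
$0<\theta\le\frac12$ and $d\ge1$, then
\[
|J_{n,m}|\le\Bigl(2+16A^{\frac1{2-2\theta}}B^{-\frac12}\Bigr)d^{-\rho},
\qquad\text{where }\rho=\frac{s-\theta}{2-2\theta}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have
\[
\bigl||n|^s-|m|^s\bigr|=M^s-(M-d)^s\ge M^s-(M-d)M^{s-1}=dM^{s-1}.
\]
Hence $|\phi_{n,m}'|\ge dM^{s-1}-Ak\ge\frac12dM^{s-1}>0$. Since $\phi_{n,m}'$
is monotone, Lemma~\ref{lem:vdc}\,(i) gives the first inequality. The second
one follows from $M\ge d$.

(ii) This is Lemma~\ref{lem:vdc}\,(ii), because $|\phi_{n,m}''|\ge Bk$.

(iii) Since $\rho\le s$, the pairs covered by (i) satisfy the claim. For any
other pair, the inequalities $M\ge d$, $M\ge k/2$ and $s-1-\theta\ge0$ give
\[
2Ak>dM^{s-1-\theta}M^{\theta}\ge\tfrac12\,d^{s-\theta}k^\theta .
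\]
Thus $k^{1-\theta}\ge d^{s-\theta}/(4A)$, and therefore
$k^{-1/2}\le(4A)^{\frac1{2-2\theta}}d^{-\rho}
\le4A^{\frac1{2-2\theta}}d^{-\rho}$. It remains to insert this in (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We may assume that $(c_n)$ is finitely supported. Indeed, \eqref{eq:upper} for
such sequences shows that $\sum c_ne_n$ converges in $L^2(0,T)$ for all
$(c_n)\in\ell^2(\Z)$, and both inequalities pass to the limit.

\begin{proof}[Proof of the upper estimate]
Take $I=[0,T]$ and $A=a_2T^{\alpha-1}$, and fix a positive integer $N$ with
$N^{s-1}\ge2A$. Let $E$ be either $\{n\ge N\}$ or $\{n\le-N\}$. Distinct
$n,m\in E$ have $k=d\ge1$ and $M^{s-1}\ge2A$, so $|J_{n,m}|\le2d^{-s}$ by
Proposition~\ref{prop:entries}\,(i). Lemma~\ref{lem:schur}, with $w_0=0$,
gives
\[
\int_0^T\Bigl|\sum_{n\in E}c_ne_n\Bigr|^2\dd t
\le\Bigl(T+8\sum_{d\ge1}d^{-s}\Bigr)\sum_{n\in E}|c_n|^2 .
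\]
For the remaining frequencies, the Cauchy--Schwarz inequality gives
\[
\int_0^T\Bigl|\sum_{|n|<N}c_ne_n\Bigr|^2\dd t\le2NT\sum_{|n|<N}|c_n|^2 .
\]
Now \eqref{eq:upper} follows from the triangle inequality in $L^2(0,T)$.
\end{proof}

\begin{proof}[Proof of the lower estimate]
Let $\theta=\min\bigl(\frac12,\frac1\alpha\bigr)$. The hypothesis on $s$ reads
$s>2-\theta$, which says exactly that
\[
\rho=\frac{s-\theta}{2-2\theta}>1 .
\]
Put $\delta=(1-\kappa)/2$, let $T\ge1$, and take $I=[\delta T,T]$. On this
interval $t^{\alpha-2}\ge(\delta T)^\alpha T^{-2}$, so
Proposition~\ref{prop:entries} applies with
\[
A=a_2T^{\alpha-1},\qquad B=a_3\delta^\alpha T^{\alpha-2}.
\]
Since $\theta\le1/\alpha$, we have $\alpha-1\le\alpha(1-\theta)$. Hence
\[
A^{\frac1{2-2\theta}}\lesssim T^{\frac\alpha2}
\qquad\text{and}\qquad
B^{-\frac12}\lesssim T^{1-\frac\alpha2},
\]
with constants independent of $T$. Part (ii) of the proposition, together with
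$k\ge1$, now gives $|J_{n,m}|\lesssim T^{1-\alpha/2}$, and part (iii) gives
$|J_{n,m}|\lesssim Td^{-\rho}$ when $d\ge1$. In other words, there is a
constant $K$, independent of $T$, $n$ and $m$, such that
\begin{equation}\label{eq:key}
\frac{|J_{n,m}|}{T}\le K\min\bigl(T^{-\alpha/2},d^{-\rho}\bigr)
\qquad\text{for all }n\ne m,
\end{equation}
where $0^{-\rho}=+\infty$. By Lemma~\ref{lem:schur} with $E=\Z$,
\begin{align*}
\frac1T\int_0^T\Bigl|\sum_{n\in\Z}c_ne_n\Bigr|^2\dd t
&\ge\frac1T\int_I\Bigl|\sum_{n\in\Z}c_ne_n\Bigr|^2\dd t\\
&\ge\Bigl(1-\delta-4K\sum_{d\ge0}\min\bigl(T^{-\alpha/2},d^{-\rho}\bigr)\Bigr)
\sum_{n\in\Z}|c_n|^2 .
\end{align*}
As $\rho>1$, the series over $d$ tends to $0$ when $T\to\infty$, by dominated
convergence. For all large $T$, the factor in parentheses is therefore at least
$1-2\delta=\kappa$. This proves \eqref{eq:lower}.
\end{proof}

\begin{remark}\label{rem:s=1}
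A single exponential shows that \eqref{eq:lower} cannot hold with $\kappa>1$.
To see that \eqref{eq:upper} can fail for $s=1$, take $p(t)=t^2/2$ and $T=2$.
Let $c_{-j}=(-1)^j$ for $1\le j\le N$, and let all other coefficients vanish.
The trace is then $\sum_{j=1}^Ne^{-\ui\pi j(t-1)^2}$, whose real part is at
least $N/2$ when $|t-1|\le(3N)^{-1/2}$. The integral in \eqref{eq:upper} is
thus at least $N^{3/2}/(2\sqrt3)$, whereas $\sum|c_n|^2=N$.
\end{remark}

\section{The high-frequency case}\label{sec:high}

On a fixed interval, the frequency cutoff can play the role that $T$ played
in \eqref{eq:key}.

\begin{proof}[Proof of Corollary~\ref{cor:high}]
In view of Theorem~\ref{thm:main}\,(i), we only need the lower estimate, and
only for finitely supported sequences. Take $I=[T/2,T]$, choose $A,B>0$ with
$|p'|\le A$ and $|p''|\ge B$ on $I$, and let $N\ge1$ satisfy $N^{s-1}\ge2A$.

Consider distinct $n,m$ with $|n|,|m|\ge N$. If they have the same sign, then
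$k=d\ge1$, and Proposition~\ref{prop:entries}\,(i) gives
$|J_{n,m}|\le2N^{1-s}\le2N^{-1/2}$. If they have opposite signs, then $k\ge N$,
and part (ii) gives $|J_{n,m}|\le4(BN)^{-1/2}$. Combining this with part (iii)
for $\theta=1/2$, we obtain
\[
|J_{n,m}|\le K\min\bigl(N^{-1/2},d^{-(s-1/2)}\bigr),
\]
where $K$ does not depend on $N$, $n$ or $m$. Since $s-\frac12>1$, the sum of
the right-hand side over $d\ge0$ tends to $0$ as $N\to\infty$. Once this sum
is at most $T/16$, Lemma~\ref{lem:schur} yields
\[
\int_0^T\Bigl|\sum_{|n|\ge N}c_ne_n\Bigr|^2\dd t
\ge\int_I\Bigl|\sum_{|n|\ge N}c_ne_n\Bigr|^2\dd t
\ge\Bigl(\frac T2-\frac T4\Bigr)\sum_{|n|\ge N}|c_n|^2 .\qedhere
\]
\end{proof}

\end{document}
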